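\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{condition}{Condition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\col}{col}

\title{Failure of dimension-free forgetting in directly observed hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State estimation in a hidden Markov model can be split across time segments if the estimates forget the distant past. In high dimension the rate of forgetting must not degrade with the number of coordinates. Convexity is one condition that ensures this, and Rebeschini and van Handel conjectured that an ergodic, locally interacting signal observed coordinate by coordinate needs no further condition. We show that this principle fails on lattices of dimension three or more. For every noise level we construct a translation-invariant signal with positive transition probabilities which forgets its initial state in two steps, but whose filter never does. The cause is a first-order phase transition of the posterior, which we establish by a contour argument that needs no symmetry between the phases. Conversely, in every dimension a translation-invariant filter can fail to forget only where its error is discontinuous in the noise level.
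\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a stationary Markov chain $(X_n)$, the \emph{signal}, whose state consists of $M$ signs at each site of the lattice $\Z^r$, and in which each site is updated at random from the states of its neighbours. The \emph{observation} $Y_n$ is a copy of $X_n$ in which every sign has been flipped independently with probability $p\in(0,1/2)$. For a bounded function $\varphi$ of the state, put
\begin{equation}
\pi_n\varphi\coloneqq\E[\varphi(X_n)\,|\,Y_1,\ldots,Y_n],\qquad
\pi_n^+\varphi\coloneqq\E[\varphi(X_n)\,|\,X_0,Y_1,\ldots,Y_n].
\end{equation}
The filter is called \emph{stable} if $\E|\pi_n^+\varphi-\pi_n\varphi|\to0$ for every such $\varphi$. Stability on the infinite lattice is the qualitative form of forgetting at a rate that does not depend on the number $d$ of coordinates.

Dimension-free forgetting is what allows estimation to be localized. Whiteley, Jones and Domanski \cite{WJD} prove that maximum a-posteriori paths on $\mathbb{R}^d$ converge to the infinite Viterbi alignment at a rate which need not involve $d$. They use this to show that a long record can be processed in parallel, in segments whose overlap need not grow with $d$. Their hypothesis is a form of convexity. Dimension-free results for filters have similarly been obtained from log-concavity \cite{W} or from weak interactions \cite{RvHpf}.

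In fixed dimension no such structure is needed. Forgetting follows either from ergodicity of the signal together with nondegenerate noise \cite{vHerg}, or from observability \cite{vHobs}. Rebeschini and van Handel \cite{RvH} discovered that the first mechanism can fail on an infinite lattice, in a model whose observations are unchanged when the whole signal changes sign. They conjectured that breaking such symmetries restores stability, and specifically that an ergodic signal has a stable filter under the direct observations described above. For translation-invariant models they proved this in continuous time, and in discrete time for a modified filter that sees only part of the latest observation. They made a parallel conjecture for hidden Markov random fields and proved it for monotone fields.

We show that there is a second obstruction, unrelated to symmetry. For $r\geq3$ and every $p$, Theorem \ref{thm:main} gives a translation-invariant signal that forgets $X_0$ exactly after two steps, and a bit of $X_n$ with the following property. At every time $n$ the bit can be recovered almost perfectly from the observations and $X_0$, but is almost independent of the observations alone. Corollary \ref{cor:field} does the same for random fields. Theorem \ref{thm:generic} shows that the mechanism is the only one available: in any dimension, instability forces a jump in the filtering error as a function of $p$. For a given translation-invariant signal the conjectured stability therefore holds at all but countably many noise levels, and the exceptions do occur.

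The main work is to prove that a jump exists, which is Theorem \ref{thm:static}. Jumps of the Bayes-optimal error are familiar in mean-field inference \cite{ZK}, but we know of no earlier proof for a finite-range model on a Euclidean lattice.

The results have limitations. The conjectures of \cite{RvH} are written down for the simplest models, with one sign per site of a low-dimensional lattice. Our examples use the same observations and refute the principle, but they need $r\geq3$ and a very large $M$, so they do not decide those particular instances. Also, our signals are discrete and our theorems concern conditional distributions. They bear on maximum a-posteriori paths through a lower bound valid for every estimator, given in section \ref{sec:parallel}.

Section \ref{sec:defs} fixes notation and section \ref{sec:results} states the theorems. Section \ref{sec:discussion} describes the signal, draws the consequences for parallel estimation and compares the method with earlier ones. The proofs are in the appendices.

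\section{Definitions}\label{sec:defs}

Logarithms are natural, $H$ is entropy and $I$ is mutual information. We write $\mmse(T|\mathcal{F})\coloneqq\E(T-\E[T|\mathcal{F}])^2$. The state of site $v$ at time $n$ is $X_n^v\in\{-1,1\}^M$, and $Y\coloneqq(Y_n)_{n\in\Z}$. A function is \emph{local} if it depends on finitely many sites.

We also need a model without a time variable. Fix an integer $J$ and put
\[
q\coloneqq2^J,\qquad\lambda\coloneqq\log q,\qquad K\coloneqq q^6 .
\]
Each edge $e$ of $\Z^3$ carries an independent, uniformly distributed word $w_e\in\{-1,1\}^J$. Let $w(v)\in\{-1,1\}^{6J}$ list the six words at the vertex $v$, in a fixed order of directions. The $K$ \emph{characters} of $\{-1,1\}^{6J}$ are $\chi_a(x)\coloneqq\prod_{j\in a}x_j$, for $a\subset\{1,\ldots,6J\}$. We measure how well a $\sigma$-field $\mathcal{F}$ determines $w(v)$ by the collision probability
\begin{equation}
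\col(v|\mathcal{F})\coloneqq\E\sum_x\P(w(v)=x|\mathcal{F})^2=\frac1K\sum_a\E\big[\E[\chi_a(w(v))|\mathcal{F}]^2\big].\label{eq:col}
\end{equation}
The second equality is Parseval's identity. This is the probability that a posterior sample of $w(v)$ is correct, and it increases with $\mathcal{F}$.

A \emph{reading} of a sign $Q=\chi_a(w(v))$ is a random variable $\theta\in(-1,1)$ whose law given $w$ is $(1+\theta Q)\nu(\mathrm{d}\theta)$, for a symmetric probability measure $\nu$. Its \emph{strength} is the essential supremum of $|\theta|$. When $\nu$ is uniform on $\{-\beta,\beta\}$, a reading amounts to seeing $Q$ flipped with probability $(1-\beta)/2$.

Finally, $B_\ell\coloneqq\{-\ell,\ldots,\ell\}^3$. For finite $A\subset\Z^3$, $\partial A$ is the set of edges with exactly one endpoint in $A$, and $A^\circ$ is the set of vertices of $A$ whose six neighbours all lie in $A$.

\section{Instability and first-order transitions}\label{sec:results}

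\begin{condition}\label{cond:signal}
$(X_n)_{n\in\Z}$ is a stationary Markov chain on $(\{-1,1\}^M)^{\Z^r}$ whose law is invariant under translations of $\Z^r$. Given $X_{n-1}$ the variables $X_n^v$ are independent. The conditional law of $X_n^v$ depends only on the states of $v$ and its nearest neighbours, through a kernel $f$ which is the same at every site.
\end{condition}

\begin{theorem}\label{thm:main}
Let $r\geq3$, $p\in(0,1/2)$ and $\epsilon>0$. There exist $M$, a signal satisfying Condition \ref{cond:signal}, and a $\{-1,1\}$-valued function $\varphi$ of the state at the origin, such that:

a) all the probabilities in $f$ are strictly positive;

b) the law of $X_2$ given $X_0=x$ is the same for every $x$;

c) for every $n\geq1$,
\[
\E|\pi_n\varphi|\leq\E\big|\E[\varphi(X_n)|Y]\big|\leq\epsilon
\qquad\text{and}\qquad
\E|\pi_n^+\varphi|\geq1-\epsilon .
\]
\end{theorem}
\noindent See appendix \ref{app:results} for the proof. Three comments are in order.
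\begin{itemize}
\item By c), $\E|\pi_n^+\varphi-\pi_n\varphi|\geq1-2\epsilon$ for all $n$. The largest value this quantity can take is $1$.
\item Both classical mechanisms of forgetting are present. By b) the signal is uniformly ergodic in total variation. The channel at each site is strictly positive and invertible, so the observations have no symmetry.
\item The two filters use the same, correctly specified, dynamics and noise level.
\end{itemize}

The next theorem says when such behaviour is possible. Fix the signal and a local function $\varphi$, and regard the filtering error
\[
e_\varphi(p)\coloneqq\mmse\big(\varphi(X_0)\,\big|\,Y_n,\,n\leq0\big)
\]
as a function of the noise level. It is nondecreasing, since noisier observations can be simulated from cleaner ones.

\begin{theorem}\label{thm:generic}
Assume Condition \ref{cond:signal}, with any $r\geq1$. For every local $\varphi$ and $p\in(0,1/2)$,
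\[
\lim_{n\to\infty}\E|\pi_n^+\varphi-\pi_n\varphi|^2\leq e_\varphi(p)-e_\varphi(p-).
\]
In particular the filter is stable for all but countably many $p\in(0,1/2)$.
\end{theorem}
\noindent No ergodicity of the signal is assumed. The proof is in appendix \ref{app:results}.

To prove Theorem \ref{thm:main} we must therefore produce a first-order transition and place the model exactly on it. We find the transition in the edge model of section \ref{sec:defs}.

\begin{condition}\label{cond:static}
At each vertex $v\in\Z^3$ one observes:

a) for every $a$, a reading of $\chi_a(w(v))$ with $\nu$ uniform on $\{-\beta,\beta\}$;

b) finitely many auxiliary readings of characters of $w(v)$, whose strengths sum to at most $1/2$. The characters and the measures $\nu$ depend on neither $v$ nor $\beta$.

\noindent All readings are independent given $w$. Those at the vertices of $A$ are denoted $\Theta_A$, and $\Theta\coloneqq\Theta_{\Z^3}$.
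\end{condition}

\begin{theorem}\label{thm:static}
For every $\delta>0$ there is $J_0$ with the following property. For $J\geq J_0$ and any auxiliary readings allowed by Condition \ref{cond:static}, there exists $\beta>0$ with $|K\beta^2/2-3\lambda|\leq\lambda/100$ such that
\[
\col(v|\Theta)\leq\delta\qquad\text{and}\qquad\col(v|\Theta_{B_\ell},w_{\partial B_\ell})\geq1-\delta,\qquad\text{for all }\ell\geq0,\ v\in B_\ell .
\]
\end{theorem}
\noindent The proof occupies appendix \ref{app:static}. It also yields the random field counterpart of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:field}
Let $p\in(0,1/2)$ and $\epsilon>0$. There exist a translation-invariant, finitely dependent Gibbs field $(X^v)_{v\in\Z^3}$, with values in some $\{-1,1\}^M$ and a bounded finite-range interaction, and a local $\{-1,1\}$-valued function $\varphi$, with the following property. If $Y$ is obtained by flipping each sign independently with probability $p$, then
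\[
\E\big|\E[\varphi|Y]\big|\leq\epsilon,\qquad
\E\big|\E[\varphi|Y,(X^v)_{v\notin A}]\big|\geq1-\epsilon\quad\text{for every finite }A.
\]
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{A roadmap for Theorems \ref{thm:main} and \ref{thm:static}}

The readings at $v$ multiply the likelihood of the true value of $w(v)$ by about $e^{s}$, where $s\coloneqq K\beta^2/2$. On average they do not favour any wrong value. Guessing all the words that touch a set $A$ has probability $q^{-3|A|-|\partial A|/2}$. A region on which a posterior sample is correct therefore has log-weight roughly
\[
(s-3\lambda)|A|-\lambda|\partial A|/2,
\]
plus a fluctuation of order $\sqrt{\lambda|A|}$ from the noise. This resembles an Ising model in a weak random field, and the argument of Imry and Ma \cite{IM} suggests that in three dimensions a correct phase and an incorrect phase coexist at some $s$ near $3\lambda$. Theorem \ref{thm:static} confirms this.

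The signal of Theorem \ref{thm:main} presents a fresh copy of this problem at every time step, exactly at coexistence. Each site also has a small memory, through which $X_0$ contributes a little extra information at time $n$. The contribution vanishes as $n\to\infty$ but is never zero, and at coexistence any positive amount tips the posterior into the correct phase. The memory is designed so that it does not couple the problems posed at different times.

\subsection{The signal}\label{sec:signal}

Take $r=3$; for larger $r$ use independent copies. Put $\eta\coloneqq1-2p$ and fix $\delta\in(0,1)$. Choose $J\geq J_0$ so large that $1/K\leq\delta$ and that every $\beta$ in the range of Theorem \ref{thm:static} is less than $\eta$. Put $\gamma\coloneqq1/(8K)$ and choose $N$ with $(3J+K)\eta^N\leq1/4$. The value of $\beta$ will be chosen last. For a pair of signs $z=(z^1,z^2)$ write
\[
c(z)\coloneqq(z^1-z^2)/2,\qquad\bar z\coloneqq(z^1+z^2)/2 .
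\]

At time $n$, site $v$ holds $3JN$ \emph{source bits}, drawn uniformly and independently of the past. They are divided into $3J$ groups of size $N$. The products over the groups form the words $w_{n,e}$ on the three edges leaving $v$ in the positive directions. For $i=(v,a)$ put $Q_n^i\coloneqq\chi_a(w_{n-1}(v))$. For each $a$, the site also holds a \emph{code bit} $C_n^i$, a \emph{block} $T_n^i\in\{-1,1\}^N$ and a \emph{memory pair} $S_n^i\in\{-1,1\}^2$. Given $X_{n-1}$ all these components are independent, with
\begin{align}
\P(C_n^i=z|X_{n-1})&=\tfrac12\big\{1+(\beta/\eta)\,Q_n^i\,z\big\},\nonumber\\
\P(T_n^i=z|X_{n-1})&=2^{-N}\big\{1+(1-\delta)\,Q_n^i\,z^1\cdots z^N\big\},\nonumber\\
\P(S_n^i=z|X_{n-1})&=\tfrac14\big\{1+c(S_{n-1}^i)\big(-\tfrac12z^1z^2+\gamma\,Q_n^i\,\bar z\big)\big\}.\label{eq:pair}
\end{align}

This is a strictly positive nearest-neighbour kernel. It depends on $X_{n-1}$ only through the source bits and the numbers $c(S_{n-1}^i)$, and it is affine in each of those numbers. Given $X_{n-2}$ they have mean zero and are independent of each other and of the new source bits. Hence parts a) and b) of Theorem \ref{thm:main} hold, and the unique stationary version of the chain satisfies Condition \ref{cond:signal}.

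\subsection{Reduction to the edge model}

Fix $n\geq2$. Write $w=w_{n-1}$ and $Q_i=Q_n^i$, let $y_i$ be the observation of $S_n^i$, and define
\[
h(y,u)\coloneqq-\tfrac12\eta^2y^1y^2+\gamma\eta\,u\,\bar y,\qquad y\in\{-1,1\}^2,\ u\in[-1,1].
\]
The observation of a code bit at time $n$ gives a reading as in Condition \ref{cond:static}a). The product of the observed signs in a source group at time $n-1$ gives a reading of strength $\eta^N$. The corresponding product for a block at time $n$ gives a reading of strength $(1-\delta)\eta^N$. We call these three kinds the \emph{plain readings}.

\begin{lemma}\label{lem:memory}
There are i.i.d.\ pairs $(m_i,m_i^+)\in[-1,1]^2$, where $m_i$ is a function of $(Y_k)_{k<n}$ and $m_i^+$ is a function of $(X_0,Y_1,\ldots,Y_{n-1})$, with the following properties.

a) The law of $m_i$ depends only on $p$. Moreover $\E[m_i^+|m_i]=m_i$ and $\E|m_i^+-m_i|>0$.

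b) The pairs are independent of $w$ and the plain readings. Given all of these, the $y_i$ are independent, with laws $\frac14\{1+m_i^+h(\cdot,Q_i)\}$.

c) The plain readings and the variables $\theta_i\coloneqq\gamma\eta\,m_i\bar y_i/(1-\eta^2m_i/2)$ form a family $\Theta$ satisfying Condition \ref{cond:static}. The law of $w$ given $Y$ equals its law given $\Theta$.
\end{lemma}
\noindent The proof is in appendix \ref{app:discussion}. The auxiliary readings in c) have laws that depend on neither $n$ nor $\beta$. We now fix $\beta$ to be the value that Theorem \ref{thm:static} supplies for them.

\subsection{Parallelized estimation in finite dimension}\label{sec:parallel}

Keep only the source bits in $B_{L+1}$ and the other components in $B_L$. They form a hidden Markov model with finitely many coordinates, $d$ say, and a strictly positive transition matrix. For each $L$ its filter therefore forgets exponentially fast. Let $\varphi_v$ be the translate to $v$ of the function in Theorem \ref{thm:main}.

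\begin{corollary}\label{cor:finite}
Fix $n\geq1$. In the finite model, every estimator of $\varphi_v(X_n)$, $v\in B_L$, that uses only the observations errs with probability at least $(1-\epsilon)/2$. The error probability of the Bayes estimator based on $(X_0,Y_1,\ldots,Y_n)$, averaged over $v\in B_L$, is at most $\epsilon/2+o(1)$ as $L\to\infty$.
\end{corollary}

The scheme of \cite{WJD} estimates the signal on each segment from the posterior given the data on a slightly longer segment. Suppose that the initial state is drawn from the stationary law and is then known to the user. By Theorem \ref{thm:main}b), the posterior for a segment starting at time $2$ or later does not involve $X_0$. Whatever is computed from it, including its most probable path, is close to a coin toss as an estimate of $\varphi_v(X_n)$. The full posterior determines that bit almost perfectly when $d$ is large. So for these models no overlap chosen independently of $d$ is adequate. Locality, ergodicity and direct observation cannot take the place of a structural hypothesis such as decay-convexity.

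\subsection{Comparison to earlier methods}

Long-range order in the three-dimensional random field Ising model was proved by Imbrie \cite{Imb} and by Bricmont and Kupiainen \cite{BK}. Our proof of Theorem \ref{thm:static} is modelled on the short argument of Ding and Zhuang \cite{DZ}, and like theirs it uses the coarse-graining estimate of Chalker \cite{Ch} and Fisher, Fr\"ohlich and Spencer \cite{FFS}. This is where three dimensions are needed; in the plane, random fields round off first-order transitions \cite{AW}.

Ding and Zhuang flip the disorder inside a contour, which requires a symmetry exchanging the two phases. Our phases have no such symmetry, and the coexistence point is not known in advance. We instead average the free energy over the disorder on one side of a contour. This reduces the Peierls bound to a statement about expected free energies, which are information quantities and hence supermodular. The coexistence point is then located by induction on the volume, in the spirit of Zahradn\'ik's form of Pirogov--Sinai theory \cite{Z}.

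Several ingredients of the model are classical. A single vertex is an orthogonal code, closely related to the random energy model \cite{D}. Joining such codes along a graph recalls spatial coupling \cite{KRU} and random tensor networks \cite{HNQ}. Hiding a bit in the parity of many noisy ones goes back to Wyner \cite{Wy}.

Theorem \ref{thm:generic} develops the entropy argument of \cite{RvH}. It is also close to the work of El Alaoui and Montanari \cite{EM}, who compare boundary information with volume to show that local estimators are optimal on amenable graphs for almost every amount of side information.

\begin{appendix}

\section{Phase coexistence in the edge model}\label{app:static}

We may assume $175\sqrt\delta\leq1/100$. Put
\[
\kappa\coloneqq7\sqrt\delta\,\lambda\leq\lambda/2500,\qquad
\mathcal{I}\coloneqq\{\beta>0:|s-3\lambda|\leq\lambda/100\},\qquad s=K\beta^2/2 .
\]
Throughout, $\beta\in\mathcal{I}$ and $J$ is large in terms of $\delta$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $J\to\infty$ and are uniform in $\beta$, in the auxiliary readings and in all sets of vertices.

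\subsection{Partition functions}

For a reading $\theta$ of $\chi(w(v))$ put $\vartheta\coloneqq\theta\chi(w(v))$. These variables are independent of $w$ and of each other. Let $\omega_v$ collect those at $v$, so that the $\omega_v$ are i.i.d. Define
\[
L_v(x)\coloneqq\prod\{1+\vartheta\chi(x)\},\qquad x\in\{-1,1\}^{6J},
\]
with the product over the readings at $v$. This is the likelihood of the coordinatewise product $xw(v)$, so $x=\one$ represents the truth.

A finite set $A$ is touched by $3|A|+|\partial A|/2$ edges. Summing over assignments $x$ of words to these edges, set
\[
Z^-(A)\coloneqq q^{-3|A|-|\partial A|/2}\sum_x\prod_{v\in A}L_v(x(v)),\qquad
Z^+(A)\coloneqq q^{-3|A|}\sum_{x:\,x=\one\text{ on }\partial A}\ \prod_{v\in A}L_v(x(v)).
\]
Let $\mu_A^\pm$ be the corresponding probability measures on $x$. They describe the posterior given $\Theta_A$ (sign $-$) and given $(\Theta_A,w_{\partial A})$ (sign $+$). Put $F^\pm\coloneqq\log Z^\pm$ and $G^\pm\coloneqq\E F^\pm$. Call $v$ \emph{correct} if $x(v)=\one$. Then
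\begin{equation}
\E\mu_A^-(v\text{ correct})=\col(v|\Theta_A),\qquad
\E\mu_A^+(v\text{ incorrect})=1-\col(v|\Theta_A,w_{\partial A}).\label{eq:defects}
\end{equation}
Both quantities increase with $A$. For the second, note that the posterior is unchanged if one conditions on all of $\Theta$ and on every word whose edge is not contained in $A$. Both are continuous in $\beta$. The first is nondecreasing in $\beta$ and the second nonincreasing, because $\beta$ can be lowered by adding noise.

Let $\rho_\ell^-$ and $\rho_\ell^+$ be the maxima of the two quantities in \eqref{eq:defects} over $v\in A=B_\ell$. Define
\[
\mathcal{I}_\ell\coloneqq\{\beta\in\mathcal{I}:\rho_\ell^-\leq\delta,\ \rho_\ell^+\leq\delta\},\qquad
f_\ell^\pm\coloneqq G^\pm(B_\ell)/|B_\ell| .
\]
The $\mathcal{I}_\ell$ are nested compact intervals, and our task is to show that none is empty. We record four elementary facts.

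\emph{First moment.} The auxiliary readings contribute a factor in $[1/2,2]$ to $L_v$, and each of the other readings has $\E\vartheta=\beta^2$. For $x\neq\one$ we have $\sum_a\chi_a(x)=0$, so
\begin{equation}
\E L_v(x)\leq2\prod_a\{1+\beta^2\chi_a(x)\}\leq2,\qquad x\neq\one.\label{eq:first}
\end{equation}
A Taylor expansion gives $\E\log L_v(\one)=s+O(K\beta^4)+O(1)=s+O(1)$. Since $Z^+(\{v\})=q^{-3}L_v(\one)$,
\begin{equation}
G^+(\{v\})=s-3\lambda+O(1).\label{eq:single}
\end{equation}

\emph{Concentration.} Changing one reading of type a) changes any $F^\pm(S)$ by at most $3\beta$. Changing all the auxiliary readings at one vertex changes it by at most $\log4$. The squares of these bounds sum to at most $60\lambda$ per vertex. By McDiarmid's inequality, any function $\Psi$ of $\omega_T$ with these difference bounds satisfies
\begin{equation}
\P(|\Psi-\E\Psi|\geq t)\leq2\exp\{-t^2/(30\lambda|T|)\}.\label{eq:mcd}
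\end{equation}

\emph{Gluing.} For $T\subset S$ and either sign,
\begin{equation}
\E\big[Z^\pm(T)Z^\pm(S\setminus T)/Z^\pm(S)\big]\leq1,\qquad\E\big[Z^-(T)/Z^-(S)\big]=1.\label{eq:glue}
\end{equation}
For the sign $+$ the ratio equals $\mu_S^+(x=\one\text{ on }\partial T)$, so it is at most $1$ pointwise. For the sign $-$, $Z^-(S)$ is the density of $\Theta_S$ with respect to the product of the measures $\nu$, and each numerator is another probability density. Conditional Jensen's inequality now gives
\begin{equation}
\E\exp\big\{F^\pm(T)+G^\pm(S\setminus T)-\E[F^\pm(S)|\omega_T]\big\}\leq1.\label{eq:avg}
\end{equation}

\emph{Supermodularity.} For $v\notin A$, the increment $G^\pm(A\cup\{v\})-G^\pm(A)$ increases with $A$. For the sign $-$ the increment equals $G^-(\{v\})+I(\Theta_v;\Theta_A)$. It is also nonnegative, because $G^-(\{v\})$ is a relative entropy. For the sign $+$, take a box $B\supset A$. The $\mu_B^+$-probability that all of $B\setminus A$ is correct is $Z^+(A)\prod_{u\in B\setminus A}Z^+(\{u\})/Z^+(B)$. Taking expected logarithms,
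\[
G^+(A)=G^+(B)-|B\setminus A|\,G^+(\{0\})-H\big((w(u))_{u\in B\setminus A}\,\big|\,\Theta_B,w_{\partial B}\big),
\]
and the claim follows from submodularity of entropy.

\subsection{Expected free energies}

\begin{lemma}\label{lem:volume}
Let $\beta\in\mathcal{I}_\ell$. Then $0\leq f_\ell^-\leq\kappa$, and for either sign and all $T\subset S\subset B_\ell$,
\begin{align}
G^\pm(S)-G^\pm(S\setminus T)&\leq G^\pm(T)+\kappa|\partial T|,\label{eq:cut}\\
\big|G^\pm(T)-f_\ell^\pm|T|\big|&\leq2\kappa|\partial T|.\label{eq:volume}
\end{align}
\end{lemma}
\begin{proof}
For the sign $+$, the formula for the ratio in \eqref{eq:glue} gives
\[
G^+(S)-G^+(S\setminus T)-G^+(T)=H(w_{\partial T}|\Theta_S,w_{\partial S}).
\]
A posterior sample gets each word on $\partial T$ wrong with probability at most $\delta$. By Fano's inequality the entropy is at most $(\log2+\delta\lambda)|\partial T|\leq\kappa|\partial T|$.

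For the sign $-$, let $v\in S$. We have $Z^-(S)/Z^-(S\setminus\{v\})=\sum_x\pi(x)L_v(x)$ for a probability vector $\pi$ that is independent of $\omega_v$. Let $R_1$ be the term $x=\one$ and $R_2$ the sum of the others. Then $\E R_2\leq2$ by \eqref{eq:first}. Also $R_1/(R_1+R_2)=\mu_S^-(v\text{ correct})$, so $\P(R_1>R_2)\leq2\delta$. By \eqref{eq:single} and \eqref{eq:mcd}, the $L^2$ norm of $\log\{2L_v(\one)\}$ is at most $4\lambda$. Splitting according to whether $R_1>R_2$ and using Cauchy--Schwarz,
\[
0\leq G^-(S)-G^-(S\setminus\{v\})=\E\log(R_1+R_2)\leq2\,\E R_2+4\lambda\sqrt{2\delta}\leq\kappa .
\]
This proves $0\leq f_\ell^-\leq\kappa$. Now remove the vertices of $T\setminus T^\circ$ from $S$ one at a time; there are at most $|\partial T|$ of them. No edge touches both $T^\circ$ and $S\setminus T$, so
\[
G^-(S)\leq G^-(T^\circ)+G^-(S\setminus T)+\kappa|\partial T| .
\]
As $G^-(T^\circ)\leq G^-(T)$, \eqref{eq:cut} follows.

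To prove \eqref{eq:volume}, drop the sign. Add the vertices of $S$ in lexicographic order and let $\iota_S(v)$ be the increment of $G$ at $v$. For $V\subset S$, supermodularity gives $G(V)\leq\sum_{v\in V}\iota_S(v)$. Applying this also to $S\setminus V$, and then using \eqref{eq:cut},
\begin{equation}
G(V)\leq\sum_{v\in V}\iota_S(v)\leq G(S)-G(S\setminus V)\leq G(V)+\kappa|\partial V|.\label{eq:iota}
\end{equation}
Write $B=B_\ell$ and $V_z\coloneqq B\cap(T+z)$. Apply \eqref{eq:iota} to $V_z\subset B$ and to its translate $V_z-z\subset T$. The two sums of increments differ by at most $\kappa|\partial V_z|$. Summed over $z\in\Z^3$, they give $|T|G(B)$ and $|B|G(T)$ respectively. Hence
\[
\big||T|G(B)-|B|G(T)\big|\leq\kappa\sum_z|\partial V_z|\leq\kappa\big(|B||\partial T|+|T||\partial B|\big).
\]
Each axis-parallel line that meets $T$ contains at least two edges of $\partial T$ and at most $2\ell+1$ vertices of $T$. So $|\partial T|\geq6|T|/(2\ell+1)=|T||\partial B|/|B|$, and \eqref{eq:volume} follows.
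\end{proof}

\subsection{The contour estimate}

Let $\mathfrak{A}(v)$ be the family of finite sets $A\subset\Z^3$ containing $v$ such that $A$ and its complement are both connected. It is standard that at most $C^m$ of them have $|\partial A|=m$, for an absolute constant $C$. We use the following result of \cite{FFS}. That its proof needs only the increment bound is pointed out in \cite[Section 3.2]{DZ}, where the count of contours can also be found.

\begin{proposition}\label{prop:ffs}
There is an absolute constant $c>0$ such that the following holds for $0<\tau\leq c$. Let $\Delta_T$, for finite $T\subset\Z^3$, be functions of an i.i.d.\ field $\omega$, with $\Delta_\emptyset=0$. Suppose that for all $T\neq T'$ and $t>0$, conditionally on $\omega$ outside $T\cup T'$,
\[
\P(|\Delta_T-\Delta_{T'}|\geq t)\leq2\exp\{-t^2/(\tau^2|T\triangle T'|)\}.
\]
Then $\P\big(|\Delta_A|\geq|\partial A|\text{ for some }A\in\mathfrak{A}(v)\big)\leq e^{-c/\tau^2}$.
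\end{proposition}

\begin{lemma}\label{lem:peierls}
Let $\beta\in\mathcal{I}_\ell$, and let $\sigma\in\{-,+\}$ satisfy $f_\ell^\sigma\geq f_\ell^{-\sigma}$. Then $\rho_{\ell+1}^\sigma\leq\delta/2$.
\end{lemma}
\begin{proof}
Put $\Lambda\coloneqq B_{\ell+1}$ and fix $v\in\Lambda$. For $A\in\mathfrak{A}(v)$ with $A\subset\Lambda$, let $D\coloneqq A\setminus A^\circ$, let $D'$ be the set of vertices of $\Lambda\setminus A$ adjacent to $A$, and put $t_A\coloneqq\lambda|\partial A|/100$. Then
\[
|D|\vee|D'|\leq|\partial A|,\qquad|\partial A^\circ|\leq5|\partial A|,\qquad A^\circ\subset B_\ell .
\]
Say that an inequality holds \emph{typically} if, with probability $1-o(1)$, it holds for all these $A$ at once. By the count of contours, it is enough that it fail for each $A$ with probability at most $2e^{-c'\lambda|\partial A|}$, for an absolute $c'>0$.

Define
\[
\mathcal{E}_A^+\coloneqq\{x=\one\text{ on }\partial A,\ \text{all of }D\text{ incorrect}\},\qquad
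\mathcal{E}_A^-\coloneqq\{\text{all of }D\text{ correct},\ \text{all of }D'\text{ incorrect}\}.
\]
If $\sigma=+$ and $v$ is incorrect, take its connected cluster of incorrect vertices in $\Lambda$ and fill in the holes. This gives a set $A$ for which $\mathcal{E}_A^+$ occurs. If $\sigma=-$ and $v$ is correct, its filled cluster of correct vertices gives a set $A$ for which $\mathcal{E}_A^-$ occurs. We shall show that typically
\begin{equation}
\mu_\Lambda^\sigma(\mathcal{E}_A^\sigma)\leq e^{-\lambda|\partial A|/3}.\label{eq:goal}
\end{equation}
Summing over $A$ then gives $\rho_{\ell+1}^\sigma=o(1)$, uniformly in $\ell$, which proves the lemma.

\emph{Step 1: the weight of a contour.} Let $\mathcal{W}_A^\sigma\coloneqq Z^\sigma(\Lambda)\mu_\Lambda^\sigma(\mathcal{E}_A^\sigma)$. Average $\mathcal{W}_A^+$ over $\omega_D$ and $\mathcal{W}_A^-$ over $\omega_{D'}$. In each case the vertices averaged over are incorrect, so \eqref{eq:first} applies to them. Counting the powers of $q$ gives
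\begin{align*}
\E[\mathcal{W}_A^+|\omega_{D^c}]&\leq2^{|D|}q^{-|\partial A|/2}\,Z^-(A^\circ)\,Z^+(\Lambda\setminus A),\\
\E[\mathcal{W}_A^-|\omega_{(D')^c}]&\leq2^{|D'|}q^{-|\partial A|/2}\,Z^+(A^\circ)\,Z^-\big(\Lambda\setminus(A\cup D')\big)\prod_{u\in D}Z^+(\{u\}).
\end{align*}
By Markov's inequality, $\mathcal{W}_A^\sigma$ is typically at most $e^{t_A}$ times the relevant right-hand side. By \eqref{eq:single} and \eqref{eq:mcd}, typically $|\sum_{u\in D}F^+(\{u\})|\leq3t_A$. Furthermore,
\[
Z^+(\Lambda\setminus A)\prod_{u\in D}Z^+(\{u\})\leq Z^+(\Lambda\setminus A^\circ),\qquad
Z^-\big(\Lambda\setminus(A\cup D')\big)\leq e^{t_A}Z^-(\Lambda\setminus A^\circ).
\]
The first of these holds always, and the second holds typically by \eqref{eq:glue}. For both signs we conclude that typically
\begin{equation}
\log\mu_\Lambda^\sigma(\mathcal{E}_A^\sigma)\leq-\frac\lambda2|\partial A|+6t_A+F^{-\sigma}(A^\circ)+F^\sigma(\Lambda\setminus A^\circ)-F^\sigma(\Lambda).\label{eq:step1}
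\end{equation}

\emph{Step 2: removing the disorder.} For finite $T$ define
\[
\Delta_T^1\coloneqq\E[F^{-\sigma}(B_\ell)|\omega_T]-G^{-\sigma}(B_\ell),\qquad
\Delta_T^2\coloneqq\E[F^\sigma(\Lambda)|\omega_{T^c}]-F^\sigma(\Lambda).
\]
Both vanish at $T=\emptyset$. Condition on $\omega$ outside $T\triangle T'$. Then $\Delta_T^j-\Delta_{T'}^j$ has mean zero, and each remaining variable enters only one of its two terms. So \eqref{eq:mcd} applies to it, with $|T\triangle T'|$ in place of $|T|$.

Proposition \ref{prop:ffs} applies to $100\Delta^j/\lambda$ with $\tau^2=O(1/\lambda)$, and shows that typically $|\Delta_A^j|\leq t_A$. Since $A\triangle A^\circ=D$, the increment bound also shows that typically $|\Delta_{A^\circ}^j-\Delta_A^j|\leq t_A$.

Now use \eqref{eq:avg} and Markov's inequality for the inclusions $A^\circ\subset B_\ell$ and $\Lambda\setminus A^\circ\subset\Lambda$. Together with $|\Delta^j_{A^\circ}|\leq2t_A$, they show that typically
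\begin{align*}
F^{-\sigma}(A^\circ)&\leq G^{-\sigma}(B_\ell)-G^{-\sigma}(B_\ell\setminus A^\circ)+3t_A,\\
F^\sigma(\Lambda\setminus A^\circ)-F^\sigma(\Lambda)&\leq-G^\sigma(A^\circ)+3t_A .
\end{align*}

\emph{Step 3: comparing the phases.} These two right-hand sides are deterministic and involve only subsets of $B_\ell$. By Lemma \ref{lem:volume} their sum is at most
\[
(f_\ell^{-\sigma}-f_\ell^\sigma)|A^\circ|+5\kappa|\partial A^\circ|+6t_A\leq7t_A .
\]
So \eqref{eq:step1} is typically at most $(-\frac12+\frac{13}{100})\lambda|\partial A|$, which gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
We have $\rho_0^+=0$ and $\mu_{\{0\}}^-(0\text{ correct})=q^{-6}L_0(\one)/Z^-(\{0\})$. With probability $1-o(1)$, $L_0(\one)\leq q^4$ by \eqref{eq:mcd}, and $Z^-(\{0\})\geq1/q$ by \eqref{eq:glue}. Hence $\rho_0^-=o(1)$ and $\mathcal{I}_0=\mathcal{I}$.

Suppose that $\mathcal{I}_\ell=[\beta_1,\beta_2]$ is nonempty. We claim that $f_\ell^+<f_\ell^-$ at $\beta_1$. By \eqref{eq:single} and \eqref{eq:volume}, throughout $\mathcal{I}_\ell$ we have
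\begin{equation}
|f_\ell^+-(s-3\lambda)|\leq12\kappa+O(1),\qquad0\leq f_\ell^-\leq\kappa.\label{eq:ends}
\end{equation}
If $\beta_1=\min\mathcal{I}$, then $s-3\lambda=-\lambda/100$ and the claim follows from \eqref{eq:ends}. Otherwise, points just to the left of $\beta_1$ have $\rho_\ell^-\leq\delta$, so they must have $\rho_\ell^+>\delta$. By continuity $\rho_{\ell+1}^+\geq\rho_\ell^+=\delta$ at $\beta_1$, and Lemma \ref{lem:peierls} rules out $f_\ell^+\geq f_\ell^-$.

In the same way $f_\ell^+>f_\ell^-$ at $\beta_2$. Either $\beta_2=\max\mathcal{I}$ and \eqref{eq:ends} applies, or $\rho_\ell^-=\delta$ at $\beta_2$ and Lemma \ref{lem:peierls} applies.

The $f_\ell^\pm$ are continuous in $\beta$, so they are equal at some point of $\mathcal{I}_\ell$. There Lemma \ref{lem:peierls} applies with both signs, so that point lies in $\mathcal{I}_{\ell+1}$. By induction and compactness some $\beta$ belongs to every $\mathcal{I}_\ell$. The theorem follows from \eqref{eq:defects}, since $\col(v|\Theta_{B_\ell})\to\col(v|\Theta)$ by martingale convergence.
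\end{proof}

\section{Remaining proofs for section \ref{sec:results}}\label{app:results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the signal of section \ref{sec:signal}, for which a) and b) have been checked. With $i=(0,a)$, put
\[
\alpha^-(a)\coloneqq\E\big[\E[Q_n^i|Y]^2\big],\qquad
\alpha_n^+(a)\coloneqq\E\big[\E[Q_n^i|X_0,Y_1,\ldots,Y_n]^2\big].
\]
By the Markov property, $\alpha_n^+(a)$ is unchanged if $(X_k,Y_k)_{k\leq0}$ is added to the conditioning. By stationarity it therefore decreases in $n$, to a limit $\alpha^+(a)$. Lemma \ref{lem:memory}c), Theorem \ref{thm:static} and \eqref{eq:col} give $K^{-1}\sum_a\alpha^-(a)\leq\delta$. We shall prove that
\begin{equation}
K^{-1}\sum_a\alpha_n^+(a)\geq1-2\delta\qquad\text{for every }n\geq2.\label{eq:informed}
\end{equation}

Fix $n\geq2$ and $B=B_\ell$, and use the notation of Lemma \ref{lem:memory}. Put the $K|B|$ indices $i=(v,a)$ with $v\in B$ in any order. Let $\mathcal{G}_i$ be generated by the plain readings in $B$, the variables $(m_j,y_j)$ for all such indices $j\neq i$, and the variables $m_j^+$ for $j<i$. Put
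\[
W\coloneqq w_{\partial B},\qquad u_i^-\coloneqq\E[Q_i|\mathcal{G}_i],\qquad u_i^+\coloneqq\E[Q_i|\mathcal{G}_i,W],\qquad I_i\coloneqq I(W;m_i^+|\mathcal{G}_i,m_i,y_i).
\]
The chain rule gives $\sum_iI_i\leq H(W)=\lambda|\partial B|$.

Write $h^\pm=h(y_i,u_i^\pm)$. By Lemma \ref{lem:memory}a) and b), the law of $m_i^+$ given $(\mathcal{G}_i,W,m_i,y_i)$ has density $(1+m_i^+h^+)/(1+m_ih^+)$ with respect to its law given $m_i$. Without $W$ the same holds with $h^-$. The two densities differ by
\[
\frac{(m_i^+-m_i)(h^+-h^-)}{(1+m_ih^+)(1+m_ih^-)},\qquad\text{where }h^+-h^-=\gamma\eta\,\bar y_i(u_i^+-u_i^-).
\]
Given $(\mathcal{G}_i,W,m_i)$, the value $y_i$ has probability $\frac14(1+m_ih^+)$, and two of its four possible values have $|\bar y_i|=1$. Also $1+m_ih^-\leq2$, and $(m_i,m_i^+)$ is independent of $(u_i^-,u_i^+)$. Pinsker's inequality therefore gives
\[
\frac{\gamma\eta}4\,\E|m_i^+-m_i|\ \E|u_i^+-u_i^-|\leq\sqrt{2I_i}.
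\]
The factor $\E|m_i^+-m_i|$ is positive and depends on neither $i$ nor $\ell$. Since $|\partial B|/|B|\to0$, the average over $i$ of $\E|u_i^+-u_i^-|$ tends to zero as $\ell\to\infty$.

Adding $(m_i,y_i)$ to $(\mathcal{G}_i,W)$ changes $u_i^+$ to $(u_i^+ +\theta_i)/(1+u_i^+\theta_i)$, a change of at most $2|\theta_i|\leq4\gamma$. The enlarged $\sigma$-field contains $(\Theta_B,w_{\partial B})$. By Theorem \ref{thm:static} and \eqref{eq:col}, the average of $\E(u_i^+)^2$ is thus at least $1-\delta-8\gamma\geq1-2\delta$. On the other hand $\mathcal{G}_i\subset\sigma(X_0,(Y_k)_{k\leq n})$, so $\E(u_i^-)^2\leq\alpha_n^+(a)$ by translation invariance. Letting $\ell\to\infty$ proves \eqref{eq:informed}.

It follows that some $a$ satisfies $\alpha^-(a)+1-\alpha^+(a)\leq3\delta$. With $i=(0,a)$, let $\varphi(X_n)$ be the product of the signs in the block $T_n^i$. Then $\E|\varphi(X_n)-Q_n^i|=\delta$, so
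\[
\E\big|\E[\varphi(X_n)|Y]\big|\leq\sqrt{3\delta}+\delta,\qquad
\E|\pi_n^+\varphi|\geq\alpha^+(a)-\delta\geq1-4\delta .
\]
Choosing $\delta$ small proves c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By orthogonality,
\[
\E|\pi_n^+\varphi-\pi_n\varphi|^2=\mmse(\varphi(X_n)|Y_1,\ldots,Y_n)-\mmse(\varphi(X_n)|X_0,Y_1,\ldots,Y_n).
\]
The first term decreases to $e_\varphi(p)$, and the second increases to a limit $e^+$. It suffices to show $e_\varphi(p')\leq e^+$ for each $p'\in(0,p)$. Let $Y'$ be observations at level $p'$, and obtain $Y$ from $Y'$ by further independent flips. Constants $C$ below do not depend on $L$.

Let $\varphi$ depend on the sites of a cube $V$. Tile a cube $B\subset\Z^r$ of side $L$ by translates $V_1,V_2,\ldots$ of $V$, and let $\varphi_j$ be the corresponding translates of $\varphi$. Put $W_k\coloneqq(X_0,X_1^{B^c},\ldots,X_k^{B^c})$.

Consider the states at time $0$ within distance one of $B$, together with the states at times $1,\ldots,L$ at both endpoints of every edge leaving $B$. There are at most $CL^r$ of them. By the product form of the kernel, given these states $W_L$ is independent of $(X_1^B,\ldots,X_L^B)$. Writing $R_k\coloneqq(Y_1'^{B},\ldots,Y_{k-1}'^{B})$, we obtain
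\[
\sum_{k=1}^LI(W_k;Y_k'^{B}|R_k)\leq I(W_L;X_1^B,\ldots,X_L^B)\leq CL^r .
\]
Hence for some $k$,
\[
I(W_k;Y_k'^{B}|R_k,Y_k^B)\leq I(W_k;Y_k'^{B}|R_k)\leq CL^{r-1}.
\]
Applying the chain rule again over the cubes $V_j$, we find $j$ such that
\[
I(W_k;Y_k'^{V_j}|\mathcal{G})\leq C/L,\qquad\mathcal{G}\coloneqq\sigma(R_k,Y_k^B,Y_k'^{V_1},\ldots,Y_k'^{V_{j-1}}).
\]

Given $X$ and $\mathcal{G}$, the variable $Y_k'^{V_j}$ is drawn from $X_k^{V_j}$ by a stochastic matrix that depends only on $Y_k^{V_j}$. By Bayes' formula this is the channel matrix at level $p'$ multiplied on both sides by positive diagonal matrices, so it is invertible. Pinsker's inequality now yields
\[
\mmse(\varphi_j(X_k)|\mathcal{G})-\mmse(\varphi_j(X_k)|\mathcal{G},W_k)\leq C/L .
\]
The first term is at least $e_\varphi(p')$. The second is at most $e^+$, because observations at level $p$ up to time $k$ can be simulated from $(\mathcal{G},W_k)$. Letting $L\to\infty$ gives $e_\varphi(p')\leq e^+$.

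There are countably many indicators of cylinder sets, and for each of them $e_\varphi$ has countably many discontinuities. At every other $p$, stability holds for local functions. By stationarity it extends to all bounded functions through approximation in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Let $X^v$ consist of the source bits of site $v$ at time $0$ and its code bits at time $1$, as in section \ref{sec:signal}. This field is finitely dependent, and it is Gibbs for the interaction terms $-\log\{1+(\beta/\eta)Q_1^iC_1^i\}$. Choose $\beta$ from Theorem \ref{thm:static}, with the source readings as the only auxiliary ones. The law of $w=w_0$ given $Y$ is then its law given $\Theta$.

If $A\subset B_{\ell-1}$, then $(X^v)_{v\notin A}$ determines $w_{\partial B_\ell}$. By \eqref{eq:col} and monotonicity in $\ell$, some $\varphi=\chi_a(w(0))$ has $\E[\E[\varphi|Y]^2]\leq2\delta$ and $\E[\E[\varphi|\Theta_{B_\ell},w_{\partial B_\ell}]^2]\geq1-2\delta$ for all $\ell$. Take $\delta$ small.
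\end{proof}

\section{Proofs for section \ref{sec:discussion}}\label{app:discussion}

\begin{proof}[Proof of Lemma \ref{lem:memory}]
Let $U_k$ denote the source bits at time $k$, let $U\coloneqq(U_k)_{k\in\Z}$, and let $y_k^i$ be the observation of $S_k^i$. Given $U$, the processes $(S_k^i,y_k^i)_k$ are independent of one another and of the remaining components and their observations.

Fix $i$ and work conditionally on $U$. Suppose that, given some information about the past, $c(S_{k-1}^i)$ has mean $m$. On average, the observation noise multiplies $c(z)$ and $\bar z$ by $\eta$, and $z^1z^2$ by $\eta^2$. Also $c(z)z^1z^2=-c(z)$ and $c(z)\bar z=0$. Hence \eqref{eq:pair} gives
\begin{equation}
\P(y_k^i=y)=\tfrac14\{1+m\,h(y,Q_k^i)\},\qquad
\E[c(S_k^i);\,y_k^i=y]=\tfrac14\,\eta\,c(y)(1+m/2).\label{eq:predict}
\end{equation}
If $c(y)\neq0$, then $\bar y=0$ and $y^1y^2=-1$. In every case, therefore, the mean of $c(S_k^i)$ after observing $y$ is
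\[
\Phi(m,y)\coloneqq\eta\,c(y)\,\frac{2+m}{2+\eta^2m}.
\]
This update does not involve $Q_k^i$, and it resets to $0$ whenever $c(y)=0$.

Let $m_i$ be the mean of $c(S_{n-1}^i)$ given $U$ and $(y_k^i)_{k<n}$. Let $m_i^+$ be the mean given $S_0^i$ as well. By \eqref{eq:predict}, resets occur infinitely often in the past, so $m_i$ is a function of $(c(y_k^i))_{k<n}$. The variable $m_i^+$ is obtained by iterating $\Phi$ from $c(S_0^i)$.

By \eqref{eq:pair}, $c(S_k^i)$ takes each of the values $\pm1$ with probability $\frac14\{1+c(S_{k-1}^i)/2\}$. The law of $c(y_k^i)$ given $S_k^i$ depends only on $c(S_k^i)$. So the law of the process $(c(S_k^i),c(y_k^i))_k$ given $U$ depends only on $p$. It follows that the pairs $(m_i,m_i^+)$ are i.i.d.\ and independent of $U$ and of the plain readings.

The tower property gives $\E[m_i^+|m_i]=m_i$. With positive probability $c(S_0^i)=1$, $c(y_0^i)=0$, and $c(y_k^i)\neq0$ for $0<k<n$. On this event the two recursions start from $1$ and $0$. They never meet, because $\eta<1$ makes $\Phi(\cdot,y)$ injective when $c(y)\neq0$. This proves a), and b) follows from \eqref{eq:predict}.

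For c), the law of $y_i$ given $(w,m_i)$ is
\[
\tfrac14\{1+m_ih(y,Q_i)\}=\tfrac14\big(1-\tfrac12\eta^2m_iy^1y^2\big)(1+\theta_iQ_i),
\]
with $\theta_i$ evaluated at $y$. The first factor on the right is a probability vector invariant under $y\mapsto-y$. So $\theta_i$ is a reading of $Q_i$, of strength at most $2\gamma$. The auxiliary strengths at a vertex sum to at most $2\gamma K+(3J+K)\eta^N\leq1/2$, and Condition \ref{cond:static} holds.

Finally, since $\Phi$ does not involve $U$, the law of $Y_k$ given $U$ and the earlier observations depends on $U$ only through $U_{k-1}$ and $U_k$. More precisely, $U_k$ affects the observations of the source bits, and $U_{k-1}$ independently affects the rest. The $U_k$ are independent. So in the posterior of $w$, the only data that matter are the observations of $U_{n-1}$, the observations of the other components at time $n$, and the $m_i$. Given $w$ these data split into independent pieces. The likelihood of each piece is a factor not involving $w$ times $1+\theta Q$, where $\theta$ is the corresponding reading. Hence $\Theta$ is sufficient for $w$.
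\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The least error probability for a sign $T$ given $\mathcal{F}$ is $\frac12(1-\E|\E[T|\mathcal{F}]|)$. The finite model is a marginal of the infinite one, so the first claim follows from Theorem \ref{thm:main}c). By martingale convergence and translation invariance, the Bayes error at $v$ given the finite model's $(X_0,Y_1,\ldots,Y_n)$ converges to its infinite-volume value as the distance from $v$ to $B_L^c$ grows. That value is at most $\epsilon/2$. The proportion of sites within any fixed distance of $B_L^c$ tends to zero, which gives the second claim.
\end{proof}

\end{appendix}

\end{document}
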